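# A short proof of the validity of the Javanmard–Lee projection test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanmard and Lee proved that a debiased-Lasso projection test of $\theta_0\in\Omega_0$ in sparse linear regression has asymptotic level $\alpha$ for an arbitrary set $\Omega_0$. We give a short, self-contained proof for both fixed and sub-Gaussian designs, with their hypotheses and constants unchanged. The analysis of the scaled Lasso reduces to one two-sided inequality, which controls the coefficient error and the noise estimate together. An appendix shows that their companion power bound is false for general $\Omega_0$ and gives a corrected bound.

## 1. The theorem

Let $y=X\theta_0+w$, where $X\in\mathbb R^{n\times p}$ and $w\sim N(0,\sigma^2I_n)$ is independent of $X$, with $\sigma>0$. The vector $\theta_0$ has at most $s=s(n)\ge1$ nonzero entries. Let $U=(u_1,\dots,u_k)\in\mathbb R^{p\times k}$ have orthonormal columns. Throughout, $k$ is fixed and $p=p(n)\to\infty$.

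Write $\|v\|_n=\|v\|_2/\sqrt n$ and $\hat\Sigma=X^\top X/n$. "With high probability" means with probability tending to one. We call $X$ *$\phi$-compatible on $S$* if
$$
\phi^2\|h_S\|_1^2\le |S|\,\|Xh\|_n^2\qquad\text{whenever }\|h_{S^c}\|_1\le3\|h_S\|_1 .
$$

**The test.** Put $\lambda=c\sqrt{(\log p)/n}$. The scaled Lasso $(\hat\theta,\hat\sigma)$ minimizes $\|y-X\theta\|_n^2/(2t)+t/2+\lambda\|\theta\|_1$ over $\theta$ and $t>0$. Minimizing over $t$ first gives its square-root form:
$$
\hat\theta\in\arg\min_\theta\big\{\|y-X\theta\|_n+\lambda\|\theta\|_1\big\},\qquad \hat\sigma=\|y-X\hat\theta\|_n. \tag{1}
$$
For $i\le k$, let $g_i=g_i(X,U)$ solve
$$
\text{minimize }\|Xg\|_n^2\quad\text{subject to}\quad\|\hat\Sigma g-u_i\|_\infty\le\mu. \tag{2}
$$
Define
$$
v_i=\|Xg_i\|_n,\qquad D_i=\frac{\sqrt n}{\hat\sigma v_i},\qquad
\hat\gamma_i=u_i^\top\hat\theta+\frac1n\,g_i^\top X^\top(y-X\hat\theta).
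$$
The test rejects the hypothesis $\theta_0\in\Omega_0$ when
$$
T:=\inf_{\theta\in\Omega_0}\ \max_{i\le k}D_i\,|\hat\gamma_i-u_i^\top\theta|\ \ge\ z:=\Phi^{-1}\Big(1-\frac{\alpha}{2k}\Big).
$$
If (2) is infeasible or some $\hat\sigma v_i$ is zero, the test may decide arbitrarily. The proof shows that this has vanishing probability.

We consider two sets of hypotheses.

**(F) Fixed design.** The matrices $X,U$ are deterministic and the programs (2) are feasible. For a constant $K$, we have $\max_j\hat\Sigma_{jj}\le K$, and
$$
c^2>32K,\qquad \liminf_n\min_iv_i>0,\qquad s=o\Big(\min\Big\{\frac1{\mu\sqrt{\log p}},\frac n{\log p}\Big\}\Big).
$$
Fix $\phi>0$. Let $\Theta_n$ be the set of $s$-sparse vectors on whose support $X$ is $\phi$-compatible.

**(R) Random design.** The rows $x_\ell$ of $X$ are independent and centered, with covariance $\Sigma$. The eigenvalues of $\Sigma$ lie in a fixed interval $[C_{\min},C_{\max}]\subset(0,\infty)$, and $\max_j\Sigma_{jj}\le1$. The vectors $\Sigma^{-1/2}x_\ell$ have sub-Gaussian norm at most a constant $\kappa$. With $|f|_\Sigma=(f^\top\Sigma f)^{1/2}$, this means
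$$
(\mathbb E|x_\ell^\top f|^q)^{1/q}\le\kappa\sqrt q\,|f|_\Sigma\qquad(q\ge1,\ f\in\mathbb R^p). \tag{3}
$$
The matrix $U$ is independent of $(X,w)$. Finally, $\mu=a\sqrt{(\log p)/n}$, and
$$
c^2>48,\qquad a^2>48e^2\kappa^4\frac{C_{\max}}{C_{\min}},\qquad \limsup_n\ \mu\max_i\|u_i\|_1<1,\qquad s=o\Big(\frac{\sqrt n}{\log p}\Big).
$$
Let $\Theta_n$ be the set of all $s$-sparse vectors.

**Theorem** (Javanmard and Lee [JL, Theorems 3.2 and 3.3]). *Under (F) or (R), for arbitrary sets $\Omega_0=\Omega_0(n)\subseteq\mathbb R^p$ and every $\alpha\in[0,1]$,*
$$
\limsup_{n\to\infty}\ \sup_{\theta_0\in\Omega_0\cap\Theta_n}\mathbb P_{\theta_0}(\text{reject})\le\alpha .
$$

## 2. Previous proofs and what is new

Debiasing is due to Zhang and Zhang [ZZ], van de Geer, Bühlmann, Ritov and Dezeure [GBRD], and Javanmard and Montanari [JM]. It writes the error of $\hat\gamma_i$ as a Gaussian term plus a remainder. As [JL] observe, $\Omega_0$ then disappears on taking $\theta=\theta_0$ in the definition of $T$. We keep both of these steps. The substantial work is to bound $\|\hat\theta-\theta_0\|_1$, to prove that $\hat\sigma$ is consistent, and to verify the design conditions under (R).

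**The original proof.** In [JL], the remainder bound (Lemma 2.1) is referred to [JM]. Consistency of $\hat\sigma$ is deduced from the oracle inequality of Sun and Zhang [SZ]. The random-design case uses the restricted-eigenvalue theorem of Rudelson and Zhou [RZ], two separate concentration lemmas, and a Lagrangian lower bound on $v_i$.

**The simplest known alternatives.** The scaled Lasso is an ordinary Lasso with penalty $\lambda\hat\sigma$. This creates an apparent circularity: controlling $\hat\theta$ requires bounds on $\hat\sigma$, and conversely. The arguments I know resolve it in stages.

- Sun and Zhang [SZ] apply the Karush–Kuhn–Tucker conditions along the Lasso path. They then locate $\hat\sigma$ through the derivative of the profile loss.
- Giraud [G] and van de Geer and Stucky [GS] first bound $\hat\sigma$, and then run a Lasso analysis. The result in [GS] also restricts $\|\theta_0\|_1$, which the theorem above does not.
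- Belloni, Chernozhukov and Wang [BCW1] give the most direct argument. They first obtain a cone condition from convexity. They then factor a difference of squares, bound the resulting factor from above, and absorb a quadratic term under a growth restriction. The noise estimate needs a further argument; see [BCW2].

For the design, van de Geer and Bühlmann [GB] showed that compatibility survives small entrywise perturbations, which suffices at this sparsity. Recent work such as [VO] weakens the tail assumptions for related estimators and does not concern this test.

**What is new.** Let $\tau=\|w\|_n$. We measure errors relative to $\hat\sigma+\tau$. This quantity is *automatically* at least $\tau$, so it dominates the noise term with no preliminary information about $\hat\sigma$. The circularity disappears.

The single inequality (5) below then gives the cone condition, the $\ell_1$ bound and the noise estimate. It needs no convexity argument, subgradient, solution path, preliminary bound on $\hat\sigma$, or absorption step. The difference-of-squares identity is from [BCW1], and the final use of the cone is the standard Lasso calculation [BRT, GB]. The new point is that keeping the factor $\hat\sigma+\tau$ makes the other stages unnecessary.

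Our noise condition is stricter than that of [BCW1] by a factor of two. This costs nothing here, because $c^2>32K$ is exactly what it requires.

For random designs, all conditions are read off one event, using the idea of [GB] and Cauchy–Schwarz. We prove the one concentration bound needed. The only probabilistic tools taken for granted are Markov's inequality, the Gaussian tail bound, the law of large numbers and Slutsky's lemma.

## 3. Proof

By choosing a nearly worst parameter for each $n$, it suffices to treat an arbitrary sequence $\theta_0\in\Omega_0\cap\Theta_n$. Write
$$
S=\operatorname{supp}\theta_0,\qquad h=\hat\theta-\theta_0,\qquad \tau=\|w\|_n .
$$
Almost surely, $\tau>0$.

### 3.1. One inequality for the scaled Lasso

**Lemma 1.** *If $X$ is $\phi$-compatible on $S$ and $\|X^\top w\|_\infty/n\le\lambda\tau/4$, then*
$$
|\hat\sigma-\tau|\ \le\ \lambda\|h\|_1\ \le\ \frac{6s\lambda^2}{\phi^2}\,(\hat\sigma+\tau). \tag{4}
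$$

*Proof.* Put $A=\|h_S\|_1$, $B=\|h_{S^c}\|_1$ and $m=\hat\sigma+\tau$. Since $\hat\sigma=\|w-Xh\|_n$ and $\tau\le m$,
$$
m(\hat\sigma-\tau)=\|Xh\|_n^2-\frac2n\,w^\top Xh\ \ge\ \|Xh\|_n^2-\frac{\lambda m}2(A+B).
$$
Comparing $\hat\theta$ with $\theta_0$ in (1) gives $\hat\sigma-\tau\le\lambda(\|\theta_0\|_1-\|\hat\theta\|_1)\le\lambda(A-B)$. Hence
$$
\boxed{\ \frac{\|Xh\|_n^2}{m}-\frac\lambda2(A+B)\ \le\ \hat\sigma-\tau\ \le\ \lambda(A-B).\ } \tag{5}
$$
This gives the first inequality in (4). The outer terms of (5) give $\|Xh\|_n^2\le\frac12\lambda m(3A-B)$. So $B\le3A$, and compatibility yields $\phi^2A^2\le\frac32s\lambda mA$. Therefore $\|h\|_1\le4A\le6s\lambda m/\phi^2$. ∎

### 3.2. The level of the test

We use only the following two conditions. First,
$$
s\lambda^2\to0,\qquad \sqrt n\,\mu s\lambda\to0. \tag{6}
$$
Second, there are positive constants $K<c^2/32$, $\phi$ and $v_*$ such that, with high probability,
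$$
\max_j\hat\Sigma_{jj}\le K,\qquad X\text{ is }\phi\text{-compatible on }S,\qquad \text{(2) is feasible},\qquad \min_iv_i\ge v_*. \tag{7}
$$
Condition (6) is immediate under both (F) and (R). Condition (7) is assumed in (F), and Section 3.3 verifies it under (R).

Choose $b$ with $\sqrt{2K}<b<c/4$. Given a design satisfying (7), each coordinate of $X^\top w/n$ is a centered Gaussian with variance at most $K\sigma^2/n$. Thus
$$
\mathbb P\Big(\|X^\top w\|_\infty/n>b\sigma\sqrt{(\log p)/n}\ \Big|\ X,U\Big)\le2p^{\,1-b^2/(2K)}\to0 .
$$
Also $\tau/\sigma\to1$ in probability, by the law of large numbers. So Lemma 1 applies with high probability. By (4) and (6), $|\hat\sigma-\tau|/(\hat\sigma+\tau)\to0$ in probability, and consequently
$$
\hat\sigma/\sigma\to1\ \text{ in probability},\qquad \|h\|_1=O_P(\sigma s\lambda). \tag{8}
$$

Let $W_i=D_i(\hat\gamma_i-u_i^\top\theta_0)$. On (7), substituting $y-X\hat\theta=w-Xh$ gives
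$$
\frac{\hat\sigma}{\sigma}\,W_i=\frac{(Xg_i)^\top w}{\sigma\|Xg_i\|_2}+\frac{\sqrt n\,(u_i-\hat\Sigma g_i)^\top h}{\sigma v_i}.
$$
Given $(X,U)$, the first term is exactly standard normal. The second has absolute value at most $\sqrt n\,\mu\|h\|_1/(\sigma v_*)$, which is $o_P(1)$ by (6) and (8). By Slutsky's lemma,
$$
W_i\Rightarrow N(0,1)\qquad(i\le k). \tag{9}
$$
So far we have not used $\theta_0\in\Omega_0$. That hypothesis gives $T\le\max_i|W_i|$, so
$$
\limsup_n\mathbb P(\text{reject})\le\sum_{i\le k}\lim_n\mathbb P(|W_i|\ge z)=2k(1-\Phi(z))=\alpha .
$$
This proves the theorem under (F).

### 3.3. Random designs

It remains to verify (7) under (R). We use Bernstein's inequality, and include its standard proof to check the constant.

**Lemma 2.** *Let $L=2e\kappa^2$. For fixed $f,f'\in\mathbb R^p$ and $0<\varepsilon\le L$,*
$$
\mathbb P\big(|f^\top(\hat\Sigma-\Sigma)f'|>\varepsilon|f|_\Sigma|f'|_\Sigma\big)\le2e^{-n\varepsilon^2/(4L^2)} .
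$$

*Proof.* Normalize so that $|f|_\Sigma=|f'|_\Sigma=1$, and put $V=(x_\ell^\top f)(x_\ell^\top f')$. Two terms of the series for $e^q$ equal $q^q/q!$, so $q^q\le q!\,e^q/2$ for integers $q\ge1$. By Cauchy–Schwarz and (3),
$$
\mathbb E|V|^q\le(2\kappa^2q)^q\le q!\,L^q/2 .
$$
Hence, for $|t|\le1/(2L)$,
$$
\mathbb Ee^{tV}\le1+t\,\mathbb EV+\tfrac12\sum_{q\ge2}(L|t|)^q\le\exp(t\,\mathbb EV+L^2t^2).
$$
Multiply over the independent rows and apply Markov's inequality with $t=\pm\varepsilon/(2L^2)$. ∎

Take $\varepsilon=\mu\sqrt{C_{\min}/C_{\max}}$. By (R), $s\varepsilon\to0$ and $n\varepsilon^2/(4L^2)>3\log p$. Condition on $U$, and apply Lemma 2 to all pairs from the list
$$
e_1,\dots,e_p,\qquad u_1,\dots,u_k,\qquad \Sigma^{-1}u_1,\dots,\Sigma^{-1}u_k ,
$$
where the $e_j$ are the coordinate vectors. The list has at most $3p$ members. So for large $n$, with probability at least $1-18/p$,
$$
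|f^\top(\hat\Sigma-\Sigma)f'|\le\varepsilon|f|_\Sigma|f'|_\Sigma\quad\text{for all $f,f'$ in the list}. \tag{10}
$$
For large $n$, this event implies all four parts of (7).

1. **Diagonal.** We have $\hat\Sigma_{jj}\le1+\varepsilon\le3/2$. Take $K=3/2$, so that $32K=48<c^2$.

2. **Compatibility.** Every entry of $\hat\Sigma-\Sigma$ has absolute value at most $\varepsilon$. If $\|f_{S^c}\|_1\le3\|f_S\|_1$, then
$$
|S|\,\|Xf\|_n^2\ge|S|\big(C_{\min}\|f\|_2^2-\varepsilon\|f\|_1^2\big)\ge(C_{\min}-16s\varepsilon)\|f_S\|_1^2 .
$$
Take $\phi^2=C_{\min}/2$.

3. **Feasibility.** The vector $\Sigma^{-1}u_i$ is feasible in (2), because for every $j$,
$$
|e_j^\top(\hat\Sigma-\Sigma)\Sigma^{-1}u_i|\le\varepsilon\sqrt{C_{\max}/C_{\min}}=\mu .
$$

4. **Variance.** The constraint in (2) and Cauchy–Schwarz give
$$
1-\mu\|u_i\|_1\le u_i^\top\hat\Sigma g_i\le\|Xu_i\|_n\,v_i\le\sqrt{(1+\varepsilon)C_{\max}}\;v_i . \tag{11}
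$$
By (R), the left side is eventually at least a positive constant, and hence so is $v_i$.

This establishes (7) and completes the proof of the theorem. ∎

## Appendix. The companion power bound

This appendix is not needed for the theorem. Assume (R), with $U$ deterministic and $0<\alpha<1$. Put
$$
d(\theta_0)=\inf_{\theta\in\Omega_0}\|U^\top(\theta-\theta_0)\|_\infty,\qquad m_0=\max_i(u_i^\top\Sigma^{-1}u_i)^{1/2}.
$$
Theorem 3.4 of [JL] concerns $s$-sparse $\theta_0$ with $d(\theta_0)\ge\eta=\eta(n)$. It asserts that the power is at least $(1-o(1))\,F\big(\sqrt n\,\eta/(\hat\sigma m_0)\big)_+$, where
$$
F(x)=1-k\{\Phi(x+z)-\Phi(x-z)\}.
$$
For $k=1$, we have $F(x)\ge\alpha$ for all $x\ge0$. The next result shows that the power can nevertheless tend to zero.

**Proposition 3.** *Suppose $\sqrt n\,\eta/(\sigma m_0)\to x\in[0,\infty]$. For every sequence of $s$-sparse $\theta_0$ with $d(\theta_0)\ge\eta$,*
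$$
\liminf_n\mathbb P_{\theta_0}(\text{reject})\ge\big(1-2k\,\Phi(z-x)\big)_+ .
$$
*For $k=1$ and every $0<x<\infty$, there is an instance whose power converges to this bound.*

*Proof.* On (10), the vector $\Sigma^{-1}u_i$ is feasible in (2), so
$$
v_i^2\le\|X\Sigma^{-1}u_i\|_n^2\le(1+\varepsilon)m_0^2. \tag{12}
$$
By the triangle inequality,
$$
T\ge\eta\min_iD_i-\max_i|W_i|\ge\frac{\sqrt n\,\eta}{\hat\sigma m_0\sqrt{1+\varepsilon}}-\max_i|W_i| .
$$
The first term on the right tends to $x$ in probability, by (8). Now (9) and a union bound give the lower bound.

For equality, take standard Gaussian rows, $p=2n$, $s=k=\sigma=1$, $u_1=e_1$, and
$$
\theta_0=0,\qquad \eta=x/\sqrt n,\qquad \Omega_0=\{\theta:|\theta_1|\ge\eta\}.
$$
Here $d(\theta_0)=\eta$ and $m_0=C_{\min}=C_{\max}=1$. By (11) and (12), $v_1\to1$ in probability. Therefore
$$
T=(\eta D_1-|W_1|)_+\Rightarrow(x-|Z|)_+,\qquad Z\sim N(0,1).
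$$
Since $z>0$, the power tends to $\mathbb P(|Z|\le x-z)=(1-2\Phi(z-x))_+$. ∎

For $0<x\le z$, the power in this example tends to $0$, which contradicts [JL, Theorem 3.4]. The proof there treats the closest point of $\Omega_0$ as if it were independent of the noise. Its consequence that the power tends to one when $\sqrt n\,\eta/\sigma\to\infty$ remains true: this is the case $x=\infty$ of Proposition 3.
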